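\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A short proof of the weak analytic hyperbolicity of complements of
generic surfaces in projective 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rousseau's theorem that entire curves omitting a
generic surface of degree $d\geq 586$ in $\PP^3$ are algebraically
degenerate. The proof works for $d\geq 465$. Its tools are linear algebra, a
Koszul complex of line bundles on $\PP^3$, and the lemma on the logarithmic
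derivative.
\end{abstract}

\section{Introduction}

A complex manifold is called hyperbolic when its Kobayashi pseudodistance
separates points. Every entire curve in such a manifold, that is, every
holomorphic map from $\C$ to it, is constant. For complements of
hypersurfaces, Kobayashi's conjecture \cite{Ko} is usually stated as follows.

\begin{conjecture}
If $X\subset\PP^n$ is a generic hypersurface of degree at least $2n+1$, then
$\PP^n\setminus X$ is hyperbolic.
\end{conjecture}

In this paper, \emph{generic} refers to a nonempty Zariski open set of
equations. E.~Rousseau obtained a weak form of the conjecture in dimension
three.

\bigskip

\noindent\textbf{Theorem (\cite{Ro3}).} \textit{An entire curve in $\PP^3$
which omits a generic surface of degree $d\geq 586$ is not Zariski dense.}

\bigskip

His proof needs the decomposition of invariant 3-jet differentials into Schur
bundles and a Riemann--Roch computation \cite{Ro1}, a bound for the second
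cohomology of these bundles \cite{Ro2}, and several families of vector fields
found by solving linear systems on a cyclic cover.

In much higher degree, Darondeau \cite{Da1} proved algebraic degeneracy in
every dimension, and Brotbek and Deng \cite{BD} proved hyperbolicity. For
curves lying in the hypersurface, polynomial degree bounds are due to
B\'erczi and Kirwan \cite{BK}, and Cadorel \cite{Ca} found a simpler way to
such bounds. Recently Guo, Hou and Xie \cite{GHX} reached the degree $2n+1$
in large dimension for almost every equation; their result does not give a
Zariski open set.

We prove the following statement, which contains Rousseau's theorem.

\begin{theorem}\label{main}
Let $X\subset\PP^3$ be a generic surface of degree $d\geq 465$. There is a
proper algebraic subset $Y\subset\PP^3$ such that every entire curve
$f:\C\to\PP^3\setminus X$ lies in $Y$ or in a plane. In particular $f$ is
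algebraically degenerate.
\end{theorem}

As in \cite{Ro3}, we follow the strategy of Siu \cite{Si1}, which was
inspired by work of Clemens, Ein and Voisin: find one differential equation
for entire curves, then differentiate it along vector fields which also move
$X$. Both steps become short if one writes $X=\{F=0\}$, lifts $f$ to a curve
$g$ in $\C^4$ with $F(g)=1$, and regards the 3-jet of $g$ as a square matrix.

First, the vector fields can be written down at once. They come from the
action of $GL_4$, from rescaling $F$, and from six quadrics composed with the
adjugate of the jet matrix. Their pole order is at most $6$, against $12$ in
\cite{Ro3} and $13$ in \cite{Da2} (where the fields generate on a larger
set). This construction is the main new point.

Second, with so small a pole order a crude count of jet differentials is
enough. We read it off from the Koszul complex of the three equations of the
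jet space. No invariant theory, estimate of $H^2$ or intersection theory is
needed, and the degree bound is simply $465=3+6\cdot7\cdot11$.

The closest precedent for this second step is \cite{Ca}. There Cadorel
applies Siu's Morse inequality to the non-invariant jet differentials of
Green and Griffiths \cite{GG} on a compact hypersurface, and also compares
consecutive elementary symmetric functions. Our inequality (\ref{restrict})
is the restriction argument which proves that Morse inequality
\cite[Theorem 2.2.15]{La}. Koszul complexes and jets in homogeneous
coordinates are used in \cite[\S3]{Si2}, and lifts with $F(g)=1$ appear in
\cite[\S1.7]{GHX}. The description of $Y$ by a coefficient of a jet
differential follows \cite{DMR}. The proof below does not depend on any of
these works.

\section{Logarithmic jet bundles}

Fix $d\geq4$. Let $V$ be the vector space of forms of degree $d$ in
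$Z=(Z_0,\dots,Z_3)$, and let $U\subset V$ be the Zariski open set of forms
whose partial derivatives $\partial_kF$ vanish simultaneously only at $0$.

Let $\xi=(\xi_k^{(i)})_{0\leq k,i\leq3}$ be a $4\times4$ matrix, with columns
$z=\xi^{(0)},\xi^{(1)},\xi^{(2)},\xi^{(3)}$. We give $\xi_k^{(i)}$
\emph{degree} $1$ and \emph{weight} $i$. If $\gamma(t)$ is the column vector
$(1,t,t^2,t^3)$, then
$\xi\gamma(t)=z+t\xi^{(1)}+t^2\xi^{(2)}+t^3\xi^{(3)}$ is a 3-jet in $\C^4$.
For $F\in V$ write
\[
F(\xi\gamma(t))\equiv F(z)+F_1(\xi)\,t+F_2(\xi)\,t^2+F_3(\xi)\,t^3
\pmod{t^4}.
\]
The polynomial $F_i$ is linear in $F$, and homogeneous of degree $d$ and
weight $i$ in $\xi$. Our space of logarithmic jets is
\[
J=\{(F,\xi)\in U\times M_4(\C):\ z\neq0,\ F_1(\xi)=F_2(\xi)=F_3(\xi)=0\}.
\]
It projects to $U\times(\C^4\setminus\{0\})$, which is covered by the four
open sets $\Omega_k=\{(F,z):\partial_kF(z)\neq0\}$.

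\begin{lemma}\label{chart}
Over $\Omega_k$, the polynomials $F_1,F_2,F_3$ and the nine variables
$\xi_l^{(i)}$ with $l\neq k$, $i\geq1$ form a system of polynomial
coordinates on the space $\C^{12}$ of the last three columns. In particular
the part of $J$ over $\Omega_k$ is $\Omega_k\times\C^9$, and $J$ is smooth.
\end{lemma}

\begin{proof}
By Taylor's formula, $F_i-\sum_l\partial_lF(z)\,\xi_l^{(i)}$ involves only
the columns $z,\dots,\xi^{(i-1)}$. So one can solve successively for
$\xi_k^{(1)},\xi_k^{(2)},\xi_k^{(3)}$, dividing only by $\partial_kF(z)$.
\end{proof}

Let $F\in U$, and let $f:\C\to\PP^3\setminus\{F=0\}$ be an entire curve.
Choose a holomorphic lift $\tilde f:\C\to\C^4\setminus\{0\}$. Then
$F(\tilde f)=\exp\psi$ with $\psi$ entire, and the lift
$g=\exp(-\psi/d)\tilde f$ satisfies $F(g)=1$. We obtain a holomorphic map
\[
j_f:\C\to J,\qquad j_f=\bigl(F,\ (g,\ g',\ g''/2,\ g'''/6)\bigr).
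\]
Along $j_f$, the function $12\det\xi$ is the Wronskian of $g_0,\dots,g_3$. It
vanishes identically only if $f$ lies in a plane.

\section{Logarithmic vector fields}

For $e\in\mathbb{Z}$, let $A_e$ be the space of regular functions $P$ on the
algebraic variety $J$ such that $P(F,\lambda\xi)=\lambda^eP(F,\xi)$ for all
$\lambda\in\C^*$. We say that a vector field on $J$ has \emph{pole order} $c$
if it maps $A_e$ into $A_{e+c}$ for every $e$.

\begin{proposition}\label{fields}
The vector fields of pole order $0$ or $6$ span the tangent space of $J$ at
every point where $F(z)\neq0$ and $\det\xi\neq0$.
\end{proposition}

\begin{proof}
Consider the six quadrics
\[
q_{ik}=Z_iZ_k-Z_0Z_{i+k}\qquad(1\leq i\leq k\leq3),
\]
where $Z_l=0$ for $l>3$. They satisfy
$q_{ik}(\gamma(t))\equiv0\pmod{t^4}$. Conversely, every $G\in V$ with
$G(\gamma(t))\equiv0\pmod{t^4}$ lies in the ideal they generate. Indeed, by
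repeatedly replacing $Z_iZ_k$ with $Z_0Z_{i+k}$ we reduce $G$ to
$Z_0^{d-1}\ell$ with $\ell$ linear, and $\ell(\gamma(t))\equiv0\pmod{t^4}$
forces $\ell=0$.

Let $\xi^*$ be the adjugate of $\xi$. Its entries have degree $3$, and
$\xi^*\xi=(\det\xi)\,\mathrm{Id}$. Writing tangent vectors as elements of
$V\times M_4(\C)$, we use three kinds of fields.

\begin{enumerate}
\item[(a)] For a constant matrix $B$, the generator of the flow
$(F\circ\exp(-sB),\,\exp(sB)\xi)$. The flow leaves $F(\xi\gamma(t))$
unchanged, so it preserves $J$.

\item[(b)] The field $(F,0)$. It rescales $F$, so it is tangent to $J$.

\item[(c)] For a constant form $H$ of degree $d-2$, the field $(G,0)$ with
\[
G(Z)=q_{ik}(\xi^*Z)\,H(Z).
\]
It is tangent to $J$ because the equations of $J$ are linear in $F$ and
\[
G(\xi\gamma(t))=(\det\xi)^2\,q_{ik}(\gamma(t))\,H(\xi\gamma(t))\equiv0
\pmod{t^4}.
\]
\end{enumerate}
The fields (a) and (b) have pole order $0$, and the fields (c) have pole
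order $6$.

Let $(G,\eta)$ be tangent to $J$ at a point where $F(z)\det\xi\neq0$.
Subtracting the field (a) with $B=\eta\xi^{-1}$, we may assume $\eta=0$.
Tangency then says that $G(\xi\gamma(t))\equiv G(z)\pmod{t^4}$. Subtracting a
multiple of (b), we may also assume $G(z)=0$. By the first paragraph,
$G(\xi Z)=\sum q_{ik}(Z)H_{ik}(Z)$ with forms $H_{ik}$ of degree $d-2$. Hence
\[
G(Z)=(\det\xi)^{-2}\sum q_{ik}(\xi^*Z)\,H_{ik}(\xi^{-1}Z),
\]
and $(G,0)$ is the value at our point of a sum of fields (c).
\end{proof}

\section{Logarithmic jet differentials}

The elements of $A_e$ play the role of logarithmic jet differentials with
values in $\OO(e)$. We begin with the classical vanishing theorem
\cite{GG,De,SY,DL}. Its proof by logarithmic derivatives (compare \cite{SY})
takes only a few lines in this setting.

\begin{proposition}\label{vanish}
Let $F\in U$, and let $f:\C\to\PP^3\setminus\{F=0\}$ be a nonconstant entire
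curve. If $P\in A_e$ and $e<0$, then $P\circ j_f\equiv0$.
\end{proposition}

\begin{proof}
Write $\langle\cdot\rangle_\rho$ for the mean on the circle $|t|=\rho$. If
$\varphi$ is a nonconstant entire function, then
$\langle\log^+|\varphi|\rangle_\rho\to\infty$, and the lemma on the
logarithmic derivative \cite[Theorem 3.1]{Ha} states that for $i\geq1$
\[
\langle\log^+|\varphi^{(i)}/\varphi|\rangle_\rho
=o\bigl(\langle\log^+|\varphi|\rangle_\rho\bigr)
\]
as $\rho\to\infty$ outside a set of finite measure.

We use maximum norms and keep $F$ fixed. Where $z_k\neq0$, the function $P$
is a polynomial in $\xi$ divided by a power of $z_k$. So there are $C,M>0$
such that $|P|\leq C\|\xi\|^M$ whenever $\|z\|=1$. By homogeneity
$|P|\leq C\|z\|^e(\|\xi\|/\|z\|)^M$ for all $z\neq0$, and therefore
\[
\log|P\circ j_f|\leq e\log\|g\|
+M\sum_{k}\sum_{i=1}^3\log^+|g_k^{(i)}/g_k|+\log C,
\]
where $k$ runs over the nonconstant components of $g$.

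Put $T(\rho)=\langle\log\|g\|\rangle_\rho$. Since $F(g)=1$, the norm $\|g\|$
is bounded away from $0$. Thus
$\langle\log^+|g_k|\rangle_\rho\leq T(\rho)+O(1)$, and in particular
$T(\rho)\to\infty$. Outside a set of radii of finite measure we get
\[
\langle\log|P\circ j_f|\rangle_\rho\leq(e+o(1))\,T(\rho)\to-\infty .
\]
By Jensen's formula, the entire function $P\circ j_f$ is zero.
\end{proof}

We now construct a jet differential. To treat the whole family at once, we
work over the field $K$ of rational functions on $V$, and take for $F$ the
form with indeterminate coefficients. It defines a smooth surface over $K$.
The part of weight $m$ of $K[\xi]/(F_1,F_2,F_3)$ is a finitely generated
$K[z]$-module, graded by degree. Let $E_m$ be the associated sheaf on
$\PP^3_K$.

\begin{proposition}\label{count}
If $d\geq465$, then $H^0(\PP^3_K,E_m(-6m-1))\neq0$ for some $m\geq0$.
\end{proposition}

\begin{proof}
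\emph{Restriction to a plane.} By Lemma \ref{chart}, $E_m$ is locally free.
Fix a plane $\PP^2_K\subset\PP^3_K$ and put
\[
n_r(m)=h^0\bigl(\PP^r_K,\ E_m(m+3d)|_{\PP^r_K}\bigr)\qquad(r=2,3).
\]
For $e\leq m+3d$, the restriction sequence gives
\[
h^0(E_m(e))-h^0(E_m(e-1))\leq h^0(E_m(e)|_{\PP^2_K})\leq n_2(m),
\]
the last inequality by multiplication with a power of a linear form. Summing
over $-6m\leq e\leq m+3d$, we find
\begin{equation}\label{restrict}
h^0(E_m(-6m-1))\geq n_3(m)-(7m+3d+1)\,n_2(m).
\end{equation}
Set $N_r(y)=\sum_{m\geq0}n_r(m)y^m$. It suffices to show that the generating
series of the right side of (\ref{restrict}),
\[
D(y)=N_3(y)-7yN_2'(y)-(3d+1)N_2(y),
\]
has a positive sum for some $y\in(0,1)$.

\medskip
\emph{The Koszul complex.} By Lemma \ref{chart} again, the part of weight $m$
of the Koszul complex of $F_1,F_2,F_3$ gives an exact sequence of vector
bundles
\[
0\to L_3\to L_2\to L_1\to L_0\to E_m\to0,
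\]
which stays exact on the plane. The bundle $L_p$ has one summand $\OO(-a)$,
with $a=pd+\deg\mu$, for each subset $I\subset\{1,2,3\}$ with $p$ elements
and each monomial $\mu$ in the last three columns of $\xi$ of weight
$m-\sum_{i\in I}i$. If we record this summand by $(-1)^px^ay^m$, the total
over all $m$, $I$ and $\mu$ is
\[
\prod_{i=1}^3\frac{1-x^dy^i}{(1-xy^i)^4}.
\]
Since $a\leq m+3d$, the bundles $\OO(m+3d-a)$ have no higher cohomology on
$\PP^r_K$. So $n_r(m)$ is the alternating sum of the numbers
\[
h^0(\PP^r_K,\OO(m+3d-a))=\binom{m+3d-a+r}{r}=[w^r]\,(1-w)^{a-m-3d-1},
\]
where $[w^r]$ denotes the coefficient of $w^r$. Putting $x=1-w$, we obtain
\[
N_r(y)=[w^r]\,\Phi,\qquad
\Phi=x^{-3d-1}\prod_{i=1}^3\frac{1-x^{d-i}y^i}{(1-x^{1-i}y^i)^4}.
\]
In particular $N_r$ is a rational function with poles only at roots of unity,
and its series converges for $|y|<1$.

\medskip
\emph{The pole at $y=1$.} Substitute $y=1-\varepsilon$ and $w=\varepsilon u$.
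For any integer $k$, the function $(1-x^ky^i)/\varepsilon$ is holomorphic
near $(\varepsilon,u)=(0,0)$ and equals $i+ku$ at $\varepsilon=0$. Hence
$\varepsilon^9\Phi$ is holomorphic near $(0,0)$. Its coefficient of $u^r$ is
$\varepsilon^{9+r}N_r(1-\varepsilon)$, so the Laurent expansion of $N_r$
begins with
\[
N_r=c_r\,\varepsilon^{-9-r}+\cdots,\qquad
c_r=[u^r]\prod_{i=1}^3\frac{i+(d-i)u}{(i-(i-1)u)^4}.
\]
Then $N_2'=11c_2\,\varepsilon^{-12}+\cdots$, and
\begin{equation}\label{pole}
D(1-\varepsilon)=(c_3-77c_2)\,\varepsilon^{-12}+O(\varepsilon^{-11}).
\end{equation}

To compare $c_2$ with $c_3$, let $s_0=1,s_1,s_2,s_3$ be the elementary
symmetric functions of the three positive numbers $\alpha_i=(d-i)/i$. Then
$c_r=\sum_{l=0}^r b_ls_{r-l}$, where the Taylor coefficients $b_l$ of
$6(2-u)^{-4}(3-2u)^{-4}$ are positive. Let $\beta=\sum_i1/\alpha_i$. For
$r=1,2,3$, every term of $s_{r-1}$ occurs in the expansion of $\beta s_r$, so
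$s_{r-1}\leq\beta s_r$. It follows that $c_2\leq\beta c_3$. Finally $c_3>0$
and
\[
\beta=\frac1{d-1}+\frac2{d-2}+\frac3{d-3}<\frac6{d-3}\leq\frac1{77}.
\]
Thus $c_3>77c_2$, and (\ref{pole}) is positive for small $\varepsilon>0$.
\end{proof}

\begin{corollary}\label{exist}
If $d\geq465$, there are $m\geq0$ and $P\in A_{-6m-1}$ such that, on
$\Omega_0\times\C^9$, the function $P$ is a nonzero polynomial of degree at
most $m$ in the coordinates of $\C^9$, with coefficients regular on
$\Omega_0$.
\end{corollary}

\begin{proof}
Take a nonzero section of $E_m(-6m-1)$. On $\{z_k\neq0\}$ it is represented
by some $P_k\in K[\xi][1/z_k]$ of degree $-6m-1$ and weight $m$. Each
$P_k-P_l$ is a combination of $F_1,F_2,F_3$ with coefficients in
$K[\xi][1/(z_kz_l)]$. Multiply the section by a common denominator of the
finitely many elements of $K$ occurring in these expressions. The $P_k$ then
glue to a function $P\in A_{-6m-1}$.

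Since $E_m$ is locally free, the section is not zero on
$\{\partial_0F\neq0\}$. So its expression in the nine coordinates of Lemma
\ref{chart} is a nonzero polynomial. This polynomial has weight $m$ and each
of the nine coordinates has weight at least $1$, so its degree in them is at
most $m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $m$ and $P$ as in Corollary \ref{exist}. Let $\Omega\subset\Omega_0$ be
the set of points $(F,z)$ at which some coefficient of $P$ is nonzero. It is
nonempty and Zariski open, and it is stable under rescaling $z$ because $P$
is homogeneous. Its projection $U'\subset U$ is a nonempty Zariski open set
of equations. For $F\in U'$ and $X=\{F=0\}$, the set
\[
Y=\{[z]\in\PP^3:\ (F,z)\notin\Omega\}
\]
is a proper algebraic subset of $\PP^3$.

Suppose that an entire curve $f:\C\to\PP^3\setminus X$ lies neither in $Y$
nor in a plane. Choose $t_0$ such that $f(t_0)\notin Y$ and the Wronskian of
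$g$ is nonzero at $t_0$. If $v_1,\dots,v_p$ are vector fields of pole order
$0$ or $6$ and $0\leq p\leq m$, then
\[
v_1\cdots v_pP\in A_e\quad\text{for some}\quad e\leq-6m-1+6p<0.
\]
By Proposition \ref{vanish}, all these functions vanish at $j_f(t_0)$.

Since $F(g(t_0))=1$, Proposition \ref{fields} shows that such fields include
a local frame of the tangent bundle of $J$ at $j_f(t_0)$. Hence all
derivatives of $P$ of order at most $m$ vanish at this point. The restriction
of $P$ to the fibre $\C^9$ over $(F,g(t_0))$ is a polynomial of degree at
most $m$, so it is zero. This contradicts $(F,g(t_0))\in\Omega$. \qed

\begin{remark}
The proof applies to $\PP^n$ for every $n\geq2$, with $n$-jets and matrices
of size $n+1$. The fibre $\C^9$ becomes $\C^{n^2}$, the pole order $6$
becomes $2n$, the number $77$ becomes $(2n+1)(n^2+n-1)$, and
$\beta=\sum_{i=1}^n i/(d-i)$. So Theorem \ref{main} holds in $\PP^n$, with
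hyperplanes in place of planes, for
\[
d\geq n+\tfrac12\,n(n+1)(2n+1)(n^2+n-1).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} G.~B\'erczi and F.~Kirwan, \emph{Non-reductive geometric
invariant theory and hyperbolicity}, Invent. Math. 235 (2024), 81--127.

\bibitem{BD} D.~Brotbek and Y.~Deng, \emph{Kobayashi hyperbolicity of the
complements of general hypersurfaces of high degree}, Geom. Funct. Anal. 29
(2019), 690--750.

\bibitem{Ca} B.~Cadorel, \emph{Hyperbolicity of generic hypersurfaces of
polynomial degree via Green--Griffiths jet differentials}, arXiv:2406.19003.

\bibitem{Da1} L.~Darondeau, \emph{Effective algebraic degeneracy of entire
curves in complements of smooth projective hypersurfaces}, arXiv:1402.1396.

\bibitem{Da2} L.~Darondeau, \emph{Slanted vector fields for jet spaces},
Math. Z. 282 (2016), 547--575.

\bibitem{De} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi
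hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure
Math. 62, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{DL} G.~Dethloff and S.~Lu, \emph{Logarithmic jet bundles and
applications}, Osaka J. Math. 38 (2001), 185--237.

\bibitem{DMR} S.~Diverio, J.~Merker and E.~Rousseau, \emph{Effective
algebraic degeneracy}, Invent. Math. 180 (2010), 161--223.

\bibitem{GG} M.~Green and P.~Griffiths, \emph{Two applications of algebraic
geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer,
1980, 41--74.

\bibitem{GHX} B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Kobayashi hyperbolicity
conjecture}, arXiv:2612.13488.

\bibitem{Ha} W.~K.~Hayman, \emph{Meromorphic Functions}, Clarendon Press,
Oxford, 1964.

\bibitem{Ko} S.~Kobayashi, \emph{Hyperbolic Manifolds and Holomorphic
Mappings}, Marcel Dekker, New York, 1970.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
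Springer, 2004.

\bibitem{Ro1} E.~Rousseau, \emph{\'Etude des jets de Demailly--Semple en
dimension 3}, Ann. Inst. Fourier 56 (2006), 397--421.

\bibitem{Ro2} E.~Rousseau, \emph{\'Equations diff\'erentielles sur les
hypersurfaces de $\PP^4$}, J. Math. Pures Appl. 86 (2006), 322--341.

\bibitem{Ro3} E.~Rousseau, \emph{Weak analytic hyperbolicity of complements
of generic surfaces of high degree in projective 3-space}, Osaka J. Math. 44
(2007), 955--971.

\bibitem{Si1} Y.-T.~Siu, \emph{Hyperbolicity in complex geometry}, The Legacy
of Niels Henrik Abel, Springer, 2004, 543--566.

\bibitem{Si2} Y.-T.~Siu, \emph{Hyperbolicity of generic high-degree
hypersurfaces in complex projective space}, Invent. Math. 202 (2015),
1069--1166; arXiv:1209.2723.

\bibitem{SY} Y.-T.~Siu and S.-K.~Yeung, \emph{Defects for ample divisors of
abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low
degrees}, Amer. J. Math. 119 (1997), 1139--1172.

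\end{thebibliography}

\end{document}
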